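\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Manin--Mumford and Bogomolov for fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

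\begin{abstract}
We prove forms of the Manin--Mumford and Bogomolov conjectures in which the degree of an equation is replaced by its number of terms. Fix rational functions $\phi_1,\ldots,\phi_n$ on an abelian variety over $\alg$. We show that, for every $k$, there exist $\epsilon,c>0$ with the following property: if $F$ is a complex polynomial with at most $k$ terms, then the zeros of $F(\phi_1,\ldots,\phi_n)$ of N\'eron--Tate height at most $\epsilon$ lie on at most $c$ cosets contained in its zero set. The constants are independent of the degree and of the coefficients of $F$. For coefficients in number fields of bounded degree, one finite set of torsion cosets serves for all $F$ at once. We prove corresponding results for dynamical heights, including that of $z^2+\gamma$ for every algebraic $\gamma\neq0$. On an elliptic curve, we obtain the effective bound $O(k^3\log 2k)$ for the number of torsion zeros.
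\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be an abelian variety over $\alg$, and let $\hh$ be the N\'eron--Tate height attached to a symmetric ample line bundle. A coset in $A$ is a translate of an abelian subvariety, and a torsion coset is a translate by a torsion point. The Manin--Mumford conjecture was proved by Raynaud \cite{Raynaud}. Its strengthening, the Bogomolov conjecture, was proved by Ullmo \cite{Ullmo} and Zhang \cite{Zhang98}.

\begin{thm}[\cite{Ullmo,Zhang98}]\label{thm:bog}
Let $V\subset A$ be a closed algebraic subset. There exists $\epsilon>0$ such that the points $P\in V(\alg)$ with $\hh(P)\leq\epsilon$ lie on finitely many torsion cosets contained in $V$.
\end{thm}

Quantitative forms of this theorem, such as those of David and Philippon \cite{DP} and of Gao, Ge, and K\"uhne \cite{GGK}, give bounds in terms of the degree of $V$. Some measure of the complexity of $V$ has to enter. Indeed, replacing $V$ by $[N]^{-1}V$ multiplies the number of torsion points by $N^{2\dim A}$ and divides heights by $N^2$.

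In real and $p$-adic geometry, the number of terms of an equation can often take the place of its degree. This is the content of Descartes' rule of signs and of the theorems of Khovanskii \cite{Khovanskii} and Lenstra \cite{Lenstra}. The problem addressed here is whether the same is true in Theorem~\ref{thm:bog}.

Call $F\in\C[t_1,\ldots,t_n]$ a \textbf{$k$-nomial} if it has at most $k$ non-zero terms. Fix a non-empty Zariski open set $U\subset A$ and a tuple $\phi=(\phi_1,\ldots,\phi_n)$ of regular functions on $U$, all defined over $\alg$. For a set $\cF$ of polynomials, put
\[ V(\cF)=\{P\in U: F(\phi(P))=0\mbox{ for all }F\in\cF\},\]
and write $V(F)$ if $\cF=\{F\}$. As $F$ runs over the $k$-nomials, the hypersurfaces $V(F)$ have unbounded degree, so the known quantitative forms of Theorem~\ref{thm:bog} give nothing uniform. The real and $p$-adic results do not apply either, since torsion points are neither real nor of bounded degree.

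\subsection{Main results}

Our first theorem concerns equations over number fields. The constants in it may depend on $A$, $\hh$, $U$, and $\phi$, as may those in Theorem~\ref{thm:abC}.

\begin{thm}\label{thm:abK}
Let $k,d\in\Z_{>0}$. There exist $\epsilon>0$ and a finite set $\cZ$ of torsion cosets in $A$ with the following property:

Let $\cF$ be a set of $k$-nomials, each of which has its coefficients in some number field of degree at most $d$. If $P\in V(\cF)$ is an algebraic point with $\hh(P)\leq\epsilon$, then there exists $Z\in\cZ$ such that
\[ P\in Z\cap U\subset V(\cF).\]
\end{thm}

Neither $\epsilon$ nor $\cZ$ depends on the degrees or the heights of the equations. If the coefficients are unrestricted, then any given point can be made a solution, so no fixed set $\cZ$ will do. The number of cosets nevertheless remains bounded.

\begin{thm}\label{thm:abC}
Let $k\in\Z_{>0}$. There exist $\epsilon,c>0$ and a finite set $\mathcal B$ of abelian subvarieties of $A$ with the following property:

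Let $F$ be a $k$-nomial with complex coefficients. Then the algebraic points $P\in V(F)$ with $\hh(P)\leq\epsilon$ lie on at most $c$ cosets $W$, each of which is a translate of a member of $\mathcal B$ and satisfies $W\cap U\subset V(F)$.
\end{thm}

For example, let $x$ be a Weierstrass coordinate on an elliptic curve $E$ over $\alg$. There is a constant $c(E)$ such that
\begin{equation}\label{eq:example}
a\,x(P)^{m}+b\,x(Q)^{l}=1
\end{equation}
has at most $c(E)$ solutions in torsion points $P,Q$, for all $a,b\in\C^\times$ and all positive integers $m,l$ with $\max\{m,l\}>c(E)$. Theorem~\ref{thm:abC} also gives a Bogomolov gap that is independent of the degree.

\begin{cor}\label{cor:gap}
For every $k$, there exists $\epsilon>0$ with the following property: if $F$ is a $k$-nomial over $\alg$ and $V$ is an irreducible component of $V(F)$ whose closure is not a coset, then the points of height at most $\epsilon$ are not Zariski dense in $V$.
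\end{cor}

Our method does not rely on a group law. For $f\in\alg(z)$ of degree at least $2$, write $\hh_f$ for the canonical height and $J(f)\subset\PP^1(\C)$ for the Julia set. Circles in $\PP^1(\C)$ are understood to include lines.

\begin{thm}\label{thm:dyn}
Let $h_0$ be one of the following heights on $\alg$:
\begin{itemize}
\item[(a)] $h_0=\hh_f$, where $J(f)$ is not contained in a circle;
\item[(b)] $h_0=\hh_f$, where $J(f)\subset\R\cup\{\infty\}$;
\item[(c)] $h_0(\gamma)=\hh_{z^2+\gamma}(\gamma)$, which vanishes exactly when $z^2+\gamma$ is postcritically finite.
\end{itemize}
Let $n,k,d\in\Z_{>0}$. There exist $\epsilon,c>0$ and a finite set $\cZ$ of subvarieties of $\A^n$ with the following properties. Let $F\in\C[t_1,\ldots,t_n]$ be a $k$-nomial, and let
\[ S=\{x\in\alg^n: F(x)=0,\ h_0(x_1)+\ldots+h_0(x_n)\leq\epsilon\}.\]
\begin{enumerate}
\item The set $S$ lies on at most $c$ subvarieties of degree at most $c$, on each of which $F$ vanishes identically.
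\item If $F$ has its coefficients in a number field of degree at most $d$, then these subvarieties may be taken from $\cZ$.
\end{enumerate}
\end{thm}

The members of $\cZ$ contain Zariski dense sets of points of arbitrarily small height. In cases (a) and (b), they are therefore preperiodic under $(f,\ldots,f)$, unless $f$ is a Latt\`es map or is conjugate to a power map or to $\pm$ a Chebyshev polynomial \cite{GNY}. Some hypothesis on $f$ is needed, because all the roots of $t^N-1$ are preperiodic under $z^2$. In the quadratic family, this is the only exception.

\begin{cor}\label{cor:quad}
Let $f=z^2+\gamma$ with $\gamma\in\alg\setminus\{0\}$, and let $k\in\Z_{>0}$. There exist $\epsilon,c>0$ such that:
\begin{enumerate}
\item a non-zero $k$-nomial in $\C[t]$ has at most $c$ roots $\alpha\in\alg$ with $\hh_f(\alpha)\leq\epsilon$;
\item apart from at most $c$ preperiodic points, every root $\alpha$ of every non-zero $k$-nomial in $\Q[t]$ satisfies $\hh_f(\alpha)>\epsilon$;
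\item an irreducible $k$-nomial in $\C[t_1,t_2]$ of degree greater than $c$ has at most $c$ zeros $(\alpha,\beta)$ with $\hh_f(\alpha)+\hh_f(\beta)\leq\epsilon$.
\end{enumerate}
\end{cor}

The proofs of the above results use compactness and give no values for the constants. For elliptic curves, we prove an effective statement that is polynomial in $k$.

\begin{thm}\label{thm:ell}
Let $E$ be an elliptic curve over $\alg$ and $\phi\in\alg(E)$ a non-constant function. There exists an effective constant $c=c(E,\phi)>0$ with the following property:

If $F\in\C[t]$ is a non-zero $k$-nomial, then at most $ck^3\log(2k)$ points $P\in E(\alg)$ satisfy
\[ F(\phi(P))=0\quad\mbox{and}\quad\hh(P)\leq\frac{1}{ck^3}.\]
\end{thm}

\subsection{Related results}

The closest earlier result that we know of is due to Barroero and Sha \cite{BS}. They proved that multiplicatively independent functions on an elliptic curve take multiplicatively dependent values at only finitely many torsion points. This concerns torsion points on curves and binomial equations with coefficients $\pm1$, and its proof uses o-minimal point counting. As they note, it is a case of the Zilber--Pink conjecture. More generally, a torsion zero of a $k$-nomial gives an unlikely intersection in $A\times\mathbb G_m^{n+k}$. That conjecture does not address points of small positive height, or dynamical heights, and we make no use of it. In the dynamical setting, Ji and Yap \cite{JY} have recently obtained uniform Manin--Mumford and Bogomolov statements for split maps, in terms of the degree of the subvariety.

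In a torus, a $k$-nomial equation is the pull-back of a linear equation under a homomorphism. The results of Mann \cite{Mann} and Schmidt \cite{Schmidt} on linear equations therefore give information in terms of $k$. This reduction is not available on an abelian variety, where monomials are not homomorphisms.

Amoroso, Masser, and Zannier \cite{AMZ} bounded the heights of the zeros of $u_N=\sum_{i=1}^k a_i\lambda_i^N$, where $a_i,\lambda_i\in\alg(t)$. Ostafe and Shparlinski \cite[\S2.1]{OS} asked for finiteness results for the zeros lying in special subsets of $\alg$, such as the roots of unity. The $u_N$ are $k$-nomials in the $a_i$ and $\lambda_i$. Theorem~\ref{thm:genK} and Lemma~\ref{lem:P1}(1) thus show that, if $J(f)$ is not contained in a circle, then only finitely many preperiodic points of $f$ are zeros of some non-zero $u_N$. No condition on the $a_i$ or $\lambda_i$ is needed. The roots of unity themselves are not covered by this statement.

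Our proofs rest on the equidistribution of small points, which goes back to Szpiro, Ullmo, and Zhang \cite{SUZ}. We find a region in which one group of terms of the equation dominates the rest, and equidistribution places a Galois conjugate in that region. The principle that zeros accumulate only where two terms are comparable is classical; see Beraha, Kahane, and Weiss \cite{BKW}. Fowler \cite{Fowler} treated sums of powers of singular moduli by combining dominant conjugates with a determinant that eliminates the coefficients. We use such a determinant in Section~\ref{sec:complex}, where the argument is also a form of Scanlon's automatic uniformity \cite{Scanlon}.

\subsection{Structure of this paper}

Section~\ref{sec:prelim} sets up a framework covering all the heights above. The zero-free regions are constructed in Section~\ref{sec:free}. Equations over number fields are treated in Section~\ref{sec:K}, and equations over $\C$ in Section~\ref{sec:complex}. Theorems~\ref{thm:abK}, \ref{thm:abC}, and~\ref{thm:dyn} and their corollaries are deduced in Section~\ref{sec:pf}. Section~\ref{sec:ell}, which can be read on its own, contains the proof of Theorem~\ref{thm:ell}.

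\section{Preliminaries}\label{sec:prelim}

We regard $\alg$ as a subfield of $\C$. Subvarieties are closed, irreducible, and defined over $\alg$.

\subsection{Heights and equidistribution}

Let $X$ be a projective variety over $\alg$. Let $\overline L$ be an ample line bundle on $X$ with a semipositive adelic metric in the sense of Zhang \cite{Zhang95}, defined over some number field. We assume throughout that the associated height $h$ is non-negative on $X(\alg)$.

Call a subvariety $Z\subset X$ \textbf{small} if, for every $\epsilon>0$, its points of height at most $\epsilon$ are Zariski dense in $Z$. If $e=\dim Z\geq1$, let
\[ \mu_Z=\frac{c_1(\overline L|_Z)^{e}}{\deg_L Z}\]
be the associated probability measure on $Z(\C)$. It is locally a wedge product of positive closed currents with continuous potentials. Hence it gives no mass to proper algebraic subsets of $Z(\C)$; see \cite{BT}.

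A sequence in $Z(\alg)$ is \textbf{generic} if every proper closed algebraic subset of $Z$ contains only finitely many of its terms. A small subvariety has height zero, by Zhang's inequalities \cite[Theorem~1.10]{Zhang95}. Yuan's equidistribution theorem therefore takes the following form.

\begin{thm}[{\cite[Theorem~3.1]{Yuan}}]\label{thm:equi}
Let $Z$ be a small subvariety of positive dimension, and let $K$ be a number field over which $X$, $\overline L$, and $Z$ are defined. If $(P_\nu)$ is a generic sequence in $Z(\alg)$ with $h(P_\nu)\to0$, then the uniform probability measures on the orbits $\Gal(\alg/K)P_\nu$ converge weakly to $\mu_Z$.
\end{thm}

The heights of the introduction all arise in this way.
\begin{itemize}
\item The N\'eron--Tate height comes from the canonical metric \cite{Zhang95}. By Theorem~\ref{thm:bog}, the small subvarieties are the torsion cosets. On each of these, $\mu_Z$ is the Haar measure.
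\item The height $\hh_f$ comes from the canonical metric on $\mathcal O_{\PP^1}(1)$ \cite{Zhang95}. The measure on $\PP^1(\C)$ has support $J(f)$.
\item The height $\hh_{z^2+\gamma}(\gamma)$ comes from the Green functions of the adelic Mandelbrot set \cite{BD}. The measure on $\PP^1(\C)$ has support the boundary of the Mandelbrot set.
\end{itemize}
On a product of such varieties, we use the sum of the pull-backs of the metrised line bundles. The height is then the sum of the heights of the components.

\subsection{Admissible functions}

Let $U\subset X$ be Zariski open and let $\phi=(\phi_1,\ldots,\phi_n)$ be regular functions on $U$, defined over $\alg$. Define $V(\cF)\subset U$ as in the introduction.

Let $Z$ be a subvariety of positive dimension that meets $U$. We use the following notation.
\begin{itemize}
\item $G_Z$ is the multiplicative group generated by those $\phi_i|_Z$ that are not identically zero.
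\item $Z^\circ$ is the set of smooth complex points of $Z\cap U$ at which none of these functions vanishes. It is a connected complex manifold.
\item $\cH_Z$ is the real vector space of functions on $Z^\circ$ spanned by the constants and the $\log\lvert\psi\rvert$ with $\psi\in G_Z$. Its elements are pluriharmonic.
\item $\Sigma_Z=Z^\circ\cap\supp\mu_Z$.
\end{itemize}
The set $\Sigma_Z$ has full measure, and each of its non-empty relatively open subsets has positive measure.

\begin{defn}\label{def:adm}
The tuple $\phi$ is \textbf{admissible} if, for every small subvariety $Z$ of positive dimension that meets $U$, no non-zero element of $\cH_Z$ vanishes on a non-empty relatively open subset of $\Sigma_Z$.
\end{defn}

\begin{lem}\label{lem:ab}
If $X$ is an abelian variety and $h$ is a N\'eron--Tate height, then every $\phi$ is admissible.
\end{lem}

\begin{proof}
If $Z$ is small, then $\mu_Z$ is a Haar measure and so $\Sigma_Z=Z^\circ$. The elements of $\cH_Z$ are real analytic and $Z^\circ$ is connected.
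\end{proof}

\begin{lem}\label{lem:P1}
Let $h_0$ be a height on $\PP^1$ as above, with measure $\mu_0$, and put $J=\supp\mu_0$. Let $X=(\PP^1)^m$, with coordinates $x_1,\ldots,x_m$ and height $\sum_ih_0(x_i)$.
\begin{enumerate}
\item If no non-empty relatively open subset of $J$ lies on a real analytic arc, then every $\phi$ is admissible.
\item If $J\subset\R\cup\{\infty\}$, then $\phi=(x_1,\ldots,x_m)$ is admissible on $U=\A^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be small of dimension $e\geq1$. Suppose that $\ell\in\cH_Z$ vanishes on a non-empty relatively open set $O\subset\Sigma_Z$. We first find a product set inside $O$.

For a list $I$ of $e$ indices, let $x_I\colon Z^\circ\to\PP^1(\C)^e$ be the corresponding projection, and let $\mu_I$ be the wedge product of the currents $x_i^*\mu_0$ with $i$ in $I$. On $Z^\circ$, the measure $\mu_Z$ is a positive multiple of $\sum_I\mu_I$. If $x_I$ is not dominant, then $\mu_I=0$. This is clear for smooth potentials and follows in general by uniform approximation \cite{BT}. If $x_I$ is dominant, then it is a local biholomorphism outside a proper algebraic subset, and there $\mu_I$ is the pull-back of the product measure $\mu_0^{\otimes e}$.

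Since $\mu_Z(O)>0$, there exist $I$ and a point $Q\in O\cap\supp\mu_I$ at which $x_I$ is a local biholomorphism. Use $x_I$ to identify a small neighbourhood of $Q$ with a product of discs $D_1\times\ldots\times D_e$. Then
\[ Q\in\Pi:=(J\cap D_1)\times\ldots\times(J\cap D_e)\subset O.\]
Note that $J$ has no isolated points, because $\mu_0$ has no atoms.

(1) Let $g$ be a harmonic function on $D_i$ that vanishes on $J\cap D_i$. If $g\neq0$, then the zeros of its gradient are isolated, so the gradient is non-zero at some point of $J\cap D_i$. Near that point, $J$ lies on the analytic arc $g=0$, contrary to hypothesis. Hence $g=0$. Applying this to each variable in turn, we see that $\ell$ vanishes on $D_1\times\ldots\times D_e$. So $\ell=0$ on $Z^\circ$.

(2) Write $\ell=u_0+\sum_iu_i\log\lvert x_i\rvert$, where the sum is over the coordinates that are non-constant on $Z$. Each such $x_i$ maps a generic sequence in $Z$ with height tending to $0$ to a sequence of the same kind in $\PP^1$. By Theorem~\ref{thm:equi}, it pushes $\mu_Z$ forward to $\mu_0$. In particular, $x_i$ is real on $\Sigma_Z$.

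After shrinking the discs, we may use the principal logarithm to define the holomorphic function
\[ H=\sum_iu_i\log\left(x_i/x_i(Q)\right).\]
It is real on $\Pi$, and its real part is $\ell-\ell(Q)=\ell$. So $H$ vanishes on $\Pi$. The identity theorem, applied to each variable in turn, gives $H=0$. Hence $\ell=0$.
\end{proof}

\section{Zero-free regions for fewnomials}\label{sec:free}

The next proposition is the analytic heart of the paper. It imposes no condition on the exponents or the coefficients.

\begin{prop}\label{prop:free}
Suppose that $\phi$ is admissible. Let $Z$ be a small subvariety of positive dimension that meets $U$. Let $(F_\nu)$ be a sequence of $k$-nomials such that no $F_\nu(\phi)$ vanishes identically on $Z\cap U$. Then there exists an open set $\Omega\subset Z^\circ$ with $\mu_Z(\Omega)>0$ such that, for infinitely many $\nu$, the function $F_\nu(\phi)$ has no zero in $\Omega$.
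\end{prop}

\begin{proof}
We pass to subsequences several times without changing the notation.

\textit{Step 1: independent monomials.} The group $G_Z/(G_Z\cap\alg^\times)$ is finitely generated. It is torsion-free, since a function with a constant power is constant. Choose $\psi_1,\ldots,\psi_r\in G_Z$ whose classes form a basis. For $m\in\Z^r$ and $u\in\R^r$, put
\[ \psi^m=\psi_1^{m_1}\cdots\psi_r^{m_r},\qquad \ell_u=\sum_{i=1}^ru_i\log\lvert\psi_i\rvert.\]
The divisors of the $\psi_i$ on the normalisation of $Z$ are linearly independent over $\Z$, and hence over $\R$. So, if $u\neq0$, there is a prime divisor $D$ with $\sum_iu_i\ord_D\psi_i\neq0$, and $\ell_u$ is unbounded near a general point of $D$. Thus
\begin{equation}\label{eq:nonconst}
\ell_u\mbox{ is non-constant whenever }u\neq0.
\end{equation}

\textit{Step 2: grouping the terms.} On $Z^\circ$, every monomial in $\phi$ is a constant multiple, possibly zero, of some $\psi^m$. So we may write
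\[ F_\nu(\phi)=\sum_{j=1}^ka_{j,\nu}\psi^{m_{j,\nu}},\qquad a_{j,\nu}\in\C,\quad m_{j,\nu}\in\Z^r.\]
We may assume that each difference $m_{i,\nu}-m_{j,\nu}$ is either independent of $\nu$ or tends to infinity. The first alternative is an equivalence relation on $\{1,\ldots,k\}$. For each class $C$, let $M_{C,\nu}$ be the exponent belonging to one fixed member of $C$. Then
\[ F_\nu(\phi)=\sum_CT_{C,\nu},\qquad T_{C,\nu}=\psi^{M_{C,\nu}}g_{C,\nu},\]
where $g_{C,\nu}$ lies in a finite-dimensional space $W_C$ of regular functions on $Z^\circ$. The space $W_C$ does not depend on $\nu$.

We may assume that each $g_{C,\nu}$ is either zero for all $\nu$ or non-zero for all $\nu$. Discard the classes of the first kind. At least one class remains, because $F_\nu(\phi)\neq0$. Fix a norm on $W_C$ and write $g_{C,\nu}=c_{C,\nu}w_{C,\nu}$, with $c_{C,\nu}>0$ and $w_{C,\nu}$ of norm $1$. We may assume that $w_{C,\nu}$ converges to some $w_C\neq0$.

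\textit{Step 3: comparing two groups.} For distinct classes $C,C'$, put
\[ N_\nu=\lVert M_{C,\nu}-M_{C',\nu}\rVert,\]
so that $N_\nu\to\infty$. We may assume that the limits
\[ u=\lim_\nu\frac{M_{C,\nu}-M_{C',\nu}}{N_\nu}\in\R^r,\qquad \beta=\lim_\nu\frac{\log(c_{C,\nu}/c_{C',\nu})}{N_\nu}\in[-\infty,\infty]\]
exist. Note that $u$ is a unit vector. Uniformly on compact subsets of $Z^\circ$ on which $w_Cw_{C'}$ has no zero, we have
\begin{equation}\label{eq:limit}
\frac{1}{N_\nu}\log\left\lvert\frac{T_{C,\nu}}{T_{C',\nu}}\right\rvert\longrightarrow\beta+\ell_u=:\ell_{C,C'}.
\end{equation}
If $\beta=\pm\infty$, then $\ell_{C,C'}$ has no zeros. Otherwise, it is a non-zero element of $\cH_Z$ by \eqref{eq:nonconst}. In both cases, by admissibility, its zero set meets $\Sigma_Z$ in a closed nowhere dense subset of $\Sigma_Z$.

\textit{Step 4: the dominant group.} The zero set of each $w_C$ has measure zero, so it too meets $\Sigma_Z$ in a closed nowhere dense subset. We may therefore choose $Q\in\Sigma_Z$ at which none of the finitely many functions $w_C$ and $\ell_{C,C'}$ vanishes. Let $\Omega$ be a small ball about $Q$ in $Z^\circ$, on whose closure they all remain non-zero. Then $\mu_Z(\Omega)>0$.

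By \eqref{eq:limit}, for each pair $C\neq C'$, exactly one of the ratios $T_{C,\nu}/T_{C',\nu}$ and $T_{C',\nu}/T_{C,\nu}$ tends to $0$ uniformly on $\Omega$. This defines a total order on the classes. If $C$ is the largest class, then
\[ F_\nu(\phi)/T_{C,\nu}\longrightarrow1\]
uniformly on $\Omega$. Hence $F_\nu(\phi)$ has no zero in $\Omega$ once $\nu$ is large.
\end{proof}

\section{Equations over number fields}\label{sec:K}

\begin{prop}\label{prop:nondense}
Suppose that $\phi$ is admissible. Let $k,d\in\Z_{>0}$, and let $Z$ be a small subvariety of positive dimension that meets $U$. There exist $\epsilon>0$ and a proper closed subset $Z'\subsetneq Z$ with the following property:

Let $F$ be a $k$-nomial over a number field of degree at most $d$ such that $Z\cap U\not\subset V(F)$. Then every algebraic point $P\in Z\cap V(F)$ with $h(P)\leq\epsilon$ lies in $Z'$.
\end{prop}

\begin{proof}
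Suppose not. Enumerate the proper closed subsets of $Z$ defined over $\alg$ as $Z_1,Z_2,\ldots$. For each $\nu$, there exist a $k$-nomial $F_\nu$ as in the statement and a point
\[ P_\nu\in\left(Z\cap V(F_\nu)\right)\setminus(Z_1\cup\ldots\cup Z_\nu)\quad\mbox{with}\quad h(P_\nu)\leq1/\nu.\]
The sequence $(P_\nu)$ is generic in $Z$.

Let $K$ be a number field over which $X$, $\overline L$, $U$, $\phi$, and $Z$ are defined. The polynomial $F_\nu$ has at most $d$ conjugates over $K$. Their product $G_\nu$ is a $k^d$-nomial with coefficients in $K$. No conjugate of $F_\nu(\phi)$ vanishes identically on $Z\cap U$, because $Z$ and $\phi$ are defined over $K$. Since $Z$ is irreducible, neither does $G_\nu(\phi)$.

Apply Proposition~\ref{prop:free} to $(G_\nu)$ to obtain an open set $\Omega$. The function $G_\nu(\phi)$ vanishes on the whole orbit $\Gal(\alg/K)P_\nu$. So this orbit misses $\Omega$ for infinitely many $\nu$. As $\Omega$ is open in $Z(\C)$ and $\mu_Z(\Omega)>0$, this contradicts Theorem~\ref{thm:equi}.
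\end{proof}

\begin{thm}\label{thm:genK}
Suppose that $\phi$ is admissible, and let $k,d\in\Z_{>0}$. There exist $\epsilon>0$ and a finite set $\cZ$ of small subvarieties of $X$ with the following property:

Let $\cF$ be a set of $k$-nomials, each of which has its coefficients in some number field of degree at most $d$. If $P\in V(\cF)$ is an algebraic point with $h(P)\leq\epsilon$, then $P\in Z\cap U\subset V(\cF)$ for some $Z\in\cZ$.
\end{thm}

\begin{proof}
We show, by induction on the dimension of a subvariety $Y\subset X$, that there exist $\epsilon_Y>0$ and a finite set $\cZ_Y$ of small subvarieties for which the conclusion holds for all $P\in Y$. The case $Y=X$ is the theorem. We may assume that $Y$ meets $U$.

If $Y$ is not small, then there exist $\epsilon>0$ and a proper closed subset $Y'\subsetneq Y$, possibly empty, that contains all the points of $Y$ of height at most $\epsilon$. It suffices to apply the inductive hypothesis to the components of $Y'$.

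If $Y$ is small and is a point, take $\cZ_Y=\{Y\}$.

Finally, let $Y$ be small and of positive dimension. Take $\epsilon$ and $Y'$ from Proposition~\ref{prop:nondense}, and let $Y_1,\ldots,Y_s$ be the components of $Y'$. Put
\[ \epsilon_Y=\min\{\epsilon,\epsilon_{Y_1},\ldots,\epsilon_{Y_s}\},\qquad\cZ_Y=\{Y\}\cup\cZ_{Y_1}\cup\ldots\cup\cZ_{Y_s}.\]
Let $P\in Y\cap V(\cF)$ with $h(P)\leq\epsilon_Y$. If $Y\cap U\subset V(\cF)$, take $Z=Y$. Otherwise $Y\cap U\not\subset V(F)$ for some $F\in\cF$. Then $P$ lies on some $Y_i$, and the inductive hypothesis applies.
\end{proof}

\section{Equations with complex coefficients}\label{sec:complex}

Galois conjugation gives no control over arbitrary complex coefficients. We eliminate them with a determinant, at the cost of passing to a power of $X$.

Write $\phi^{(s)}$ for the tuple of functions on $U^s\subset X^s$ obtained by composing the $\phi_i$ with the $s$ projections. For $Y\subset X^{r+1}$ and $\mathbf P\in X^r$, put
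\[ Y_{\mathbf P}=\{Q\in X:(\mathbf P,Q)\in Y\}.\]

\begin{thm}\label{thm:genC}
Let $k\in\Z_{>0}$, and suppose that $\phi^{(s)}$ is admissible for $1\leq s\leq k$. There exist $\epsilon>0$ and, for $0\leq r<k$, a finite set $\cZ_r$ of small subvarieties of $X^{r+1}$ with the following property:

For every non-zero $k$-nomial $F$ with complex coefficients, there exist $r<k$, a point $\mathbf P\in X^r(\alg)$, and a subset $\cZ'\subset\cZ_r$ such that
\[ \{P\in V(F)\cap X(\alg):h(P)\leq\epsilon\}\subset\bigcup_{Y\in\cZ'}Y_{\mathbf P}\cap U\subset V(F).\]
\end{thm}

\begin{proof}
For each $r<k$, apply Theorem~\ref{thm:genK} to $X^{r+1}$ and $\phi^{(r+1)}$, with $k!$ in place of $k$ and $d=1$. This gives $\epsilon_r$ and $\cZ_r$. Put $\epsilon=k^{-1}\min_r\epsilon_r$.

Write $F=\sum_{j=1}^la_jt^{m_j}$, where $1\leq l\leq k$ and $a_j\neq0$. For $Q\in U(\C)$, let
\[ v(Q)=\left(\phi(Q)^{m_1},\ldots,\phi(Q)^{m_l}\right)\in\C^l.\]
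Let $S$ be the set of algebraic points of $V(F)$ of height at most $\epsilon$. Choose $P_1,\ldots,P_r\in S$ such that $v(P_1),\ldots,v(P_r)$ is a basis of the span of $v(S)$. This span lies in the hyperplane $\sum_ja_jy_j=0$, so $r<l$. Put $\mathbf P=(P_1,\ldots,P_r)$.

For $(Q_1,\ldots,Q_{r+1})\in U^{r+1}$, consider the matrix with rows $v(Q_1),\ldots,v(Q_{r+1})$. Each of its minors of size $r+1$ is a polynomial in $\phi^{(r+1)}$ with integer coefficients and at most $k!$ terms. Let $\cF$ be the set of these polynomials, and let
\[ \cZ'=\{Y\in\cZ_r:Y\cap U^{r+1}\subset V(\cF)\}.\]

If $P\in S$, then $(\mathbf P,P)$ lies in $V(\cF)$ and has height at most $\epsilon_r$. By Theorem~\ref{thm:genK}, it lies on some $Y\in\cZ'$. This is the first inclusion.

For the second, let $Y\in\cZ'$ and let $Q$ be a complex point of $Y_{\mathbf P}\cap U$. Then $(\mathbf P,Q)\in V(\cF)$, so $v(P_1),\ldots,v(P_r),v(Q)$ are linearly dependent. The first $r$ of these vectors are independent. Hence $v(Q)$ lies in their span, and so $F(\phi(Q))=0$.
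\end{proof}

\section{The proof of Theorems~\ref{thm:abK}, \ref{thm:abC}, and~\ref{thm:dyn}}\label{sec:pf}

\subsection{Abelian varieties}

\begin{proof}[Proof of Theorem~\ref{thm:abK}]
By Lemma~\ref{lem:ab}, Theorem~\ref{thm:genK} applies. The small subvarieties of $A$ are the torsion cosets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abC}]
For $F=0$, take $W=A$. Otherwise, we may use Theorem~\ref{thm:genC}, since Lemma~\ref{lem:ab} applies to every power of $A$. Each $Y\in\cZ_r$ is a translate of an abelian subvariety $B\subset A^{r+1}$. Every non-empty fibre $Y_{\mathbf P}$ is a translate of the algebraic group
\[ \{Q\in A:(0,\ldots,0,Q)\in B\}.\]
Only finitely many such groups occur, and each has finitely many components. Let $\mathcal B$ consist of their identity components, together with $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Take $\epsilon$ from Theorem~\ref{thm:abC}. If the points of height at most $\epsilon$ are dense in $V$, then $V\subset W\cap U\subset V(F)$ for one of the cosets $W$. As $V$ is a component of $V(F)$, it equals $W\cap U$.
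\end{proof}

The assertion about \eqref{eq:example} follows by applying Theorem~\ref{thm:abC} to $E^2$ with $k=3$. The plane curve $at_1^m+bt_2^l=1$ is irreducible of degree $\max\{m,l\}$. The translates of finitely many elliptic curves in $E^2$ have images of bounded degree under $(x,x)$. So all the cosets $W$ that meet $U$ are points once $\max\{m,l\}$ is large.

\subsection{Dynamical heights}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Take $X=(\PP^1)^n$, $U=\A^n$, and $\phi=(x_1,\ldots,x_n)$. We check that every $\phi^{(s)}$ is admissible.

Eremenko and van Strien \cite[Corollary~1 and the paragraph after it]{EvS} proved that if a non-empty relatively open subset of $J(f)$ lies on a smooth curve, then $J(f)$ lies on a circle. So Lemma~\ref{lem:P1}(1) applies in case (a). Lemma~\ref{lem:P1}(2) applies in case (b). Shishikura \cite[Theorem~A]{Shishikura} proved that every non-empty relatively open subset of the boundary of the Mandelbrot set has Hausdorff dimension $2$. So Lemma~\ref{lem:P1}(1) applies in case (c).

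Part (2) now follows from Theorem~\ref{thm:genK}. For part (1), we may assume that $F\neq0$ and use Theorem~\ref{thm:genC}. The fibres $Y_{\mathbf P}$ of a fixed $Y$ are cut out by equations of bounded degree. By B\'ezout's theorem, the number and the degrees of their components are bounded independently of $\mathbf P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
Suppose that $J(f)$ lies on a circle $\Gamma$. The set $J(f)$ is infinite and is invariant under $z\mapsto-z$. Hence $\Gamma$ is either a circle with centre $0$ or a line through $0$. Moreover, $f(\Gamma)\subset\Gamma$, because $f$ maps infinitely many points of $\Gamma$ into $\Gamma$.

In the first case, $f(\Gamma)$ is a circle with centre $\gamma$, which forces $\gamma=0$. So $\Gamma$ is a line $\R e^{i\theta}$. Its image is a ray with direction $e^{2i\theta}$, and hence $e^{i\theta}\in\R$. Thus $f$ satisfies (a) or (b) of Theorem~\ref{thm:dyn}.

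Parts (1) and (2) are now the case $n=1$ of that theorem. Here the subvarieties are points, and those in $\cZ$ have height zero and so are preperiodic. Part (3) is the case $n=2$, since an irreducible curve of large degree contains no curve of bounded degree.
\end{proof}

\begin{remark}
Rational maps whose Julia set lies on a circle other than $\R\cup\{\infty\}$ are not covered by Theorem~\ref{thm:dyn}, and the conclusion can fail for them even if the circle is not centred at $0$. For $f=(z-1)^2+1$, the binomial $t_1^N-t_2^N$ vanishes at the preperiodic point $(1+\zeta,1+\zeta^{-1})$ whenever $\zeta^N=1$. For odd $N$, these points lie on $N$ different components $t_1=\zeta t_2$ of its zero set.
\end{remark}

\section{The proof of Theorem~\ref{thm:ell}}\label{sec:ell}

We replace Proposition~\ref{prop:free} and Theorem~\ref{thm:equi} by quantitative statements. Implied constants are effective and depend only on $E$ and $\phi$.

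\subsection{An annulus with few roots}

\begin{lem}\label{lem:annulus}
Let $F\in\C[t]$ be a non-zero $k$-nomial, and let $I\subset\R$ be a compact interval of length $3k\delta>0$. There is a subinterval $I'\subset I$ of length $\delta$ such that $F$ has at most $4k/\delta$ roots $\alpha$ with $\log\lvert\alpha\rvert\in I'$.
\end{lem}

\begin{proof}
Write $F=\sum_ja_jt^{m_j}$ with $a_j\neq0$, and put
\[ \tau(s)=\max_j\left(\log\lvert a_j\rvert+m_js\right),\qquad \mathrm m(s)=\frac1{2\pi}\int_0^{2\pi}\log\lvert F(e^{s+i\theta})\rvert\,d\theta.\]
Akhtari and Vaaler \cite{AV} proved that each coefficient of a complex $k$-nomial has absolute value at most $2^{k-1}$ times its Mahler measure. Applying this to $F(e^st)$ gives the first of the inequalities
\[ \tau(s)-(k-1)\log2\leq\mathrm m(s)\leq\tau(s)+\log k,\]
and the second is trivial. In particular, $\lvert\mathrm m-\tau\rvert\leq k$.

The function $\tau$ is piecewise affine with at most $k-1$ break points. So it is affine on some interval $[s,s+3\delta]\subset I$. Hence
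\[ \mathrm m(s)-\mathrm m(s+\delta)-\mathrm m(s+2\delta)+\mathrm m(s+3\delta)\leq4k.\]
By Jensen's formula, $\mathrm m(s)$ is a constant plus $\sum_\alpha\max\{s,\log\lvert\alpha\rvert\}$, the sum being over the roots of $F$ with multiplicity. Every root makes a non-negative contribution to the left-hand side above, by convexity. A root with $\log\lvert\alpha\rvert\in I':=[s+\delta,s+2\delta]$ contributes exactly $\delta$.
\end{proof}

\subsection{A discrepancy bound}

The next lemma is a standard energy estimate; compare Hindry and Silverman \cite{HS} and Baker and Petsche \cite{BP}. We include the proof, as we need it for sets that are not Galois stable.

\begin{lem}\label{lem:disc}
Let $S\subset E(\alg)$ consist of $M\geq2$ points of height at most $\epsilon$. There is an embedding $\sigma\colon\alg\to\C$ such that every real Lipschitz function $g$ on $E^\sigma(\C)$ satisfies
\[ \left\lvert\frac1M\sum_{P\in S}g(P^\sigma)-\int g\,d\mu\right\rvert\ll\lVert\nabla g\rVert_2\left(\epsilon+\frac{\log M}{M}\right)^{1/2}+\frac{\lVert\nabla g\rVert_\infty}{M}.\]
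Here $\mu$ is the Haar probability measure, and gradients are taken in a fixed flat metric.
\end{lem}

\begin{proof}
Work over a number field over which $E$ is semistable and the points of $S$ are rational. We may normalise $\hh$ to be the weighted sum of the N\'eron local heights $\lambda_v$; see \cite[Chapter~VI]{Silverman}. The parallelogram law gives
\[ \sum_{P\neq Q}\hh(P-Q)\leq4M^2\epsilon,\]
where the sum is over ordered pairs in $S$. At a finite place $v$, we have
\[ \sum_{P\neq Q}\lambda_v(P-Q)\geq-\frac{M}{12}\log^+\lvert j(E)\rvert_v.\]
Indeed, $\lambda_v\geq0$ at places of good reduction. At the other places, $\lambda_v$ is bounded below by $\frac12\log\lvert j(E)\rvert_v$ times the periodic second Bernoulli function of the image of the point in $\R/\Z$. That function is positive definite and takes the value $1/6$ at $0$.

Hence there is an archimedean place $v$, induced by some $\sigma$, with
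\begin{equation}\label{eq:energy}
\frac1{M^2}\sum_{P\neq Q}\lambda_v(P-Q)\leq4\epsilon+O(1/M).
\end{equation}
Write $E^\sigma(\C)=\C/\Lambda$ and $\lambda=\lambda_v$. Only finitely many tori occur. The function $\lambda$ has mean zero, satisfies $\Delta\lambda=2\pi(\mu-\delta_0)$, and equals $-\log\lvert z\rvert+O(1)$ near $0$.

Let $\kappa$ be the image in $\C/\Lambda$ of the uniform probability measure on the disc $\lvert z\rvert\leq1/M$, and put $\rho=M^{-1}\sum_{P\in S}\delta_{P^\sigma}*\kappa$. The function $\lambda(z)-C\lvert z\rvert^2$ is superharmonic on $\C$ for a suitable constant $C$. Therefore
\[ \lambda*\kappa*\kappa\leq\lambda+O(M^{-2}).\]
Also $(\lambda*\kappa*\kappa)(0)\ll\log M$. Together with \eqref{eq:energy}, these bounds give
\[ \mathcal E:=\iint\lambda(z-w)\,d\rho(z)\,d\rho(w)\ll\epsilon+\frac{\log M}{M}.\]
The function $u=\lambda*\rho$ satisfies $\Delta u=2\pi(\mu-\rho)$ and $\lVert\nabla u\rVert_2^2=2\pi\mathcal E$. By integration by parts and the Cauchy--Schwarz inequality,
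\[ \left\lvert\int g\,d(\rho-\mu)\right\rvert\ll\lVert\nabla g\rVert_2\,\mathcal E^{1/2}.\]
Finally, $\int g\,d\rho$ differs from the average of $g$ over $S^\sigma$ by at most $\lVert\nabla g\rVert_\infty/M$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Let $S$ be the set of $P\in E(\alg)$ with $F(\phi(P))=0$ and $\hh(P)\leq\epsilon$. It is finite, and we may assume that $M=\#S\geq2$. The coefficients of $F$ form a non-zero solution of a system of linear equations over $\alg$, with one equation for each $P\in S$. This system also has a non-zero algebraic solution. So $\phi(S)$ consists of roots of a non-zero $k$-nomial $G\in\alg[t]$.

Take $\sigma$ from Lemma~\ref{lem:disc}. Only finitely many pairs $(E^\sigma,\phi^\sigma)$ occur. For each of them, fix a compact interval $I$ of positive length such that the annulus $\log\lvert t\rvert\in I$ contains no critical value of $\phi^\sigma$. Over this annulus, $\phi^\sigma$ is an unramified covering, and its derivative is bounded above and below.

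Apply Lemma~\ref{lem:annulus} to $G^\sigma$ and $I$. This gives an interval $I'\subset I$ of length $\asymp1/k$ such that $G^\sigma$ has $O(k^2)$ roots $\alpha$ with $\log\lvert\alpha\rvert\in I'$. Let $\chi$ be the symmetric tent function of height $1$ supported on $I'$, and put $g=\chi(\log\lvert\phi^\sigma\rvert)$. Then
\[ \int g\,d\mu\gg\frac1k,\qquad\lVert\nabla g\rVert_\infty\ll k,\qquad\lVert\nabla g\rVert_2\ll k^{1/2},\qquad\sum_{P\in S}g(P^\sigma)\ll k^2.\]
Lemma~\ref{lem:disc} now yields
\[ \frac1k\ll\frac{k^2}{M}+k^{1/2}\left(\epsilon+\frac{\log M}{M}\right)^{1/2}.\]
If $\epsilon=1/(ck^3)$ with $c$ sufficiently large, then it follows that $M/\log M\ll k^3$. Hence $M\ll k^3\log(2k)$.
\end{proof}

\begin{remark}
Any $k-1$ numbers are roots of a non-zero $k$-nomial. So the bound in Theorem~\ref{thm:ell} cannot be reduced below $k-1$. We do not know the true order of growth, or whether $c$ can be chosen to depend only on the degree of $\phi$.
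\end{remark}

\end{document}
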